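\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{booktabs}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\GFT}{\operatorname{GFT}}
\newcommand{\Rev}{\operatorname{Rev}}
\newcommand{\SB}{\mathrm{SB}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Db}{\widehat D}
\newcommand{\Rb}{\widehat R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\xhdr}[1]{\vspace{2mm}\noindent{\bf #1}}

\title{A Short Proof of the Sample Complexity of\\ Second-Best Bilateral Trade}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
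We revisit the problem of learning a bilateral-trade mechanism that is Bayesian incentive compatible (BIC), interim individually rational (IIR), ex-ante weakly budget balanced (WBB), and nearly attains the second-best gains from trade $\SB$. \citet{SLW} determined its sample complexity up to logarithmic factors in three regimes. We derive all three upper bounds from one learner and all three lower bounds from one pair of instances. The main observation is that the best revenue from two posted prices controls the estimation error of every monotone mechanism that avoids inefficient trades.

The shorter proof also gives sharper bounds. On $[0,h]^2$, additive error $\eps\le\SB$ at constant confidence takes $\Theta(h^2/\eps^2)$ samples, with no logarithmic gap. The two multiplicative upper bounds, for bounded and for monotone-hazard-rate distributions, each improve by at least one logarithmic factor. The seller need not be regular.
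\end{abstract}

\section{Introduction}

In bilateral trade, a buyer with private value $B$ meets a seller with an independent private cost $S$, and a sale creates gains from trade (GFT) equal to $B-S$. \citet{MS} showed that incentives and budget balance generally force some profitable sales to be given up. The appropriate benchmark is therefore the \emph{second best} $\SB$, the supremum of the expected GFT over BIC, IIR, and ex-ante WBB mechanisms.

A designer who sees only samples faces a further obstacle, since the budget constraint itself depends on the unknown prior. Answering a question of \citet{BFN}, \citet{SLW} showed how to overcome it and proved nearly matching bounds in three regimes. Their three learners are built on top of one another. The first solves an empirical linear program with a revenue margin. The second adds a pilot estimate of the first best and a localization constraint. The third estimates a mean and a revenue in order to select a cap, truncates the market using an artificial seller type, and extends the result back. The analysis uses the Lagrangian description of the optimum, a relative VC inequality, and the constant-factor approximation of the first best due to \citet{DMSW} and \citet{Fei}. This suggests the following question.
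\begin{quote}
\emph{Can one elementary argument account for all three regimes?}
\end{quote}
We give such an argument. It needs the revenue margin, but none of the other ingredients just listed.

\subsection{Our Results and Techniques}

Table~\ref{tab} lists the results. They imply the sample-complexity bounds in all six main theorems of \citet[Theorems 3.4, 3.7, 4.3, 4.4, 5.2, and 5.3]{SLW}. Our upper bounds are attained by a variant of their first learner, which also runs in polynomial time. The only outside results we use are the envelope formula and the inequalities of Dvoretzky--Kiefer--Wolfowitz, Hoeffding, and Pinsker.

\begin{table}[ht]
\centering\small
\caption{Samples per marginal at constant confidence. Here $\Lambda_h=1+\log(h/\SB)$, $\chi=\E[B+S]/\SB$, $L=1+\log\chi$, and $L_\alpha=1+\log(\chi/\alpha)$. The lower bounds have the same order in both papers.}\label{tab}
\medskip
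\renewcommand{\arraystretch}{1.6}
\begin{tabular}{lcccc}
\toprule
Setting & Guarantee & \citet{SLW} & This paper & Lower bound\\
\midrule
Regular, on $[0,h]^2$ & $\SB-\eps$ &
$O\big(\frac{h^2}{\eps^2}(1+\log\frac h\eps)^2\big)$ &
$O\big(\frac{h^2}{\eps^2}\big)$ & $\Omega\big(\frac{h^2}{\eps^2}\big)$\\
Regular, on $[0,h]^2$ & $(1-\alpha)\SB$ &
$\widetilde O\big(\frac{h\Lambda_h^2}{\SB\,\alpha^2}\big)$ &
$O\big(\frac{h\Lambda_h}{\SB\,\alpha^2}\big)$ & $\Omega\big(\frac{h}{\SB\,\alpha^2}\big)$\\
MHR & $(1-\alpha)\SB$ &
$\widetilde O\big(\frac{\chi L_\alpha^3}{\alpha^2}\big)$ &
$O\big(\frac{\chi L^2}{\alpha^2}\big)$ & $\Omega\big(\frac{\chi}{L\alpha^2}\big)$\\
\bottomrule
\end{tabular}
\end{table}

\xhdr{Revenue controls estimation error.}
Let $F(t)=\Pr[S\le t]$ and $T(t)=\Pr[B\ge t]$. Let $R$ be the best revenue obtainable by offering a price $x$ to the seller and a price $y$ to the buyer, that is, the least number such that
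\begin{equation}\label{eq:R}
(y-x)\,F(x)\,T(y)\le R\qquad\text{for all }0\le x\le y.
\end{equation}
With $n$ samples, the GFT and revenue of all mechanisms in our class are estimated within order $n^{-1/2}\int(F\sqrt T+T\sqrt F)$. This estimate does not require a bounded support, so the market is never truncated. Substituting \eqref{eq:R} bounds the integral by $O(\sqrt{hR})$ on $[0,h]$, and a light tail only changes the value of $h$. On the other hand, running the best prices with probability about $\alpha$ earns a surplus of about $\alpha R$. This surplus covers the error once $n$ has order $h/(R\alpha^2)$.

\xhdr{A benchmark without duality.}
We do not describe the optimal mechanism. Given any feasible mechanism and a seller type, we offer the buyer the price that preserves that seller's probability of trade. For a regular buyer this can only help, and the resulting allocation is monotone in both reports.

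\xhdr{One hard pair.}
For the lower bounds we tilt a uniform density by a linear function, which reduces the budget comparison to integrating a polynomial over a triangle. The three regimes differ only in the distribution of the buyers who cannot trade profitably.

\subsection{Related Work}

\xhdr{Learning the second best.}
The closest work is \citet{SLW}, and several ideas here are theirs. In the upper bound, these are the revenue margin and its analysis by mixing in posted prices, the removal of inefficient trades, the step extension from a grid, and the treatment of GFT and utilities as monotone functions, handled by level sets one marginal at a time. Our lower bound streamlines theirs: the two-point test, the multiplier $1/2$, the rare block, and the equal-revenue and exponential completions all come from their paper. The main new step is to bound the estimation error in terms of $R$ (Lemmas~\ref{lem:error} and~\ref{lem:range}).

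\xhdr{Simple mechanisms.}
That a posted price is the best way to serve a regular buyer with a prescribed probability is classical \citep{Myerson,BR}. More general reductions to monotone allocations appear in \citet{GGKMS} and, with an application to bilateral trade, in \citet{YY}. The dyadic partition in Lemma~\ref{lem:range} adapts the one used by \citet{CGKLT} to analyze fixed prices.

\xhdr{Statistical tools.}
Local forms of the Dvoretzky--Kiefer--Wolfowitz inequality are known \citep{BV,Reeve}; we need only a bound in expectation and include its proof. We amplify confidence with the metric median of \citet{NY}, in the form given by \citet{HS}.

\section{Preliminaries}\label{sec:prelim}

An instance is a product distribution $D=D_B\times D_S$. Throughout, each true marginal has a finite mean and is supported on an interval in $[0,\infty)$, with a density ($f_B$ or $f_S$) that is positive in the interior. For a mechanism $M$ with trade probability $q$, buyer payment $\pi_B$, and seller receipt $\pi_S$, put
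\[
\GFT(M;D)=\E_D[(B-S)\,q(B,S)],\qquad \Rev(M;D)=\E_D[\pi_B-\pi_S].
\]
We call $M$ \emph{feasible} if it is BIC and IIR and has $\Rev(M;D)\ge0$. The supremum of the GFT of feasible mechanisms is $\SB=\SB(D)$, which we assume to be positive. Note that $\SB\le\E(B-S)^+=\int_0^\infty F(t)T(t)\,dt$.

\xhdr{Virtual values.}
Let $\phi_B(b)=b-T(b)/f_B(b)$ and $\phi_S(s)=s+F(s)/f_S(s)$. An agent is \emph{regular} if the corresponding function is nondecreasing. A distribution has \emph{monotone hazard rate} (MHR) if its density divided by its upper tail is nondecreasing. An MHR buyer is regular. Write $\bar q_B(b)=\E\, q(b,S)$ and $\bar q_S(s)=\E\, q(B,s)$. Let $\underline b$ be the bottom of the buyer's support and $\bar s\le\infty$ the top of the seller's.

\begin{lemma}[Envelope formula; \citealp{Myerson,MS}]\label{lem:env}
In a BIC and IIR mechanism, $\bar q_S$ is nonincreasing on the seller's support, and the interim utilities are at least $\int_{\underline b}^b\bar q_B$ and $\int_s^{\bar s}\bar q_S$. Subtracting their expectations from the GFT gives
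\[
\Rev(M;D)\le\E_D\big[q(B,S)\,(\phi_B(B)-\phi_S(S))\big],
\]
with equality if both utility bounds are equalities.
\end{lemma}

\xhdr{Monotone mechanisms.}
Call a Borel function on $[0,\infty)^2$ \emph{monotone} if it is nondecreasing in $b$ and nonincreasing in $s$. Define the convex classes
\[
\cQ=\{q\text{ monotone}:0\le q\le\one\{b\ge s\}\},\qquad
\cF=\{f\text{ monotone}:0\le f\le(b-s)^+\}.
\]
We identify $q\in\cQ$ with the mechanism whose payments are $\pi_B=bq-u_B$ and $\pi_S=sq+u_S$, where
\[
u_B(b,s)=\int_0^bq(t,s)\,dt,\qquad u_S(b,s)=\int_s^\infty q(b,t)\,dt.
\]
The truthful utilities are $u_B,u_S\ge0$. A buyer who reports $b'$ gets $(b-b')q(b',s)+u_B(b',s)\le u_B(b,s)$ by monotonicity, and the seller is symmetric. Thus $q$ is BIC and IIR under every prior. It satisfies Lemma~\ref{lem:env} with equality if $\bar q_B$ vanishes below $\underline b$ and $\bar q_S$ vanishes above $\bar s$.

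\begin{lemma}\label{lem:bench}
If the buyer is regular, then $\SB=\sup\{\GFT(q;D):q\in\cQ,\ \Rev(q;D)\ge0\}$.
\end{lemma}

We compare distributions in the pseudometric $d(D,D')=\sup_{f\in\cF}|\E_Df-\E_{D'}f|$. For $q\in\cQ$, the functions $(b-s)q$, $u_B$, and $u_S$ all belong to $\cF$, and $\pi_B-\pi_S=(b-s)q-u_B-u_S$. Hence
\begin{equation}\label{eq:transfer}
|\GFT(q;D)-\GFT(q;D')|\le d(D,D'),\qquad|\Rev(q;D)-\Rev(q;D')|\le3\,d(D,D').
\end{equation}

\xhdr{Posted spreads.}
For $0\le x\le y$, the \emph{posted spread} $P=\one\{s\le x,\ b\ge y\}\in\cQ$ collects $(y-x)P$, which is itself a member of $\cF$. Let $R(D')$ be the supremum of $\Rev(P;D')$ over posted spreads, so that $R=R(D)$ is the quantity in \eqref{eq:R}. A posted spread is feasible, and its GFT is at least its revenue. Therefore
\begin{equation}\label{eq:spread}
R\le\SB,\qquad|R(D')-R|\le d(D,D').
\end{equation}

\xhdr{Learning model.}
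The learner receives $m$ independent samples from each marginal. With probability at least $1-\gamma$, where $\gamma\in(0,1)$, its output must be feasible under $D$ and meet the stated GFT target. The letters $C$ and $c$ denote positive universal constants, which may differ between statements.

\section{One Learner and One Hard Pair}\label{sec:core}

\subsection{Upper Bound}

\xhdr{The learner.}
Algorithm~\ref{alg} selects a representative batch of samples and maximizes empirical GFT subject to a revenue margin. For every multiplicative guarantee the margin is $\rho=\alpha\Rb/4$, so the learner needs no information about the scale of the instance.

\begin{algorithm}[ht]
\caption{Margin learner}\label{alg}
Let $K$ be the least odd integer with $K\ge8\log(1/\gamma)$, and let $n=\lfloor m/K\rfloor$\;
From disjoint batches of $n$ samples per side, form the products of empirical marginals $\Db_1,\dots,\Db_K$\;
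Let $\Db$ be a batch $\Db_i$ that minimizes the median of $d(\Db_i,\Db_1),\dots,d(\Db_i,\Db_K)$\;
Compute $\Rb=R(\Db)$, and from it the margin $\rho$\;
Return $\widehat q\in\cQ$ maximizing $\GFT(q;\Db)$ subject to $\Rev(q;\Db)\ge\rho$, or no trade if no $q$ qualifies\;
\end{algorithm}

Both the distances and the final optimization are linear programs of size $O(n^2)$. Indeed, given a member of $\cQ$ or $\cF$, keep its values on the grid of the relevant samples. Redefine it elsewhere by rounding $b$ down and $s$ up to the grid, using the value $0$ when this is impossible. The resulting step function lies in the same class and is pointwise no larger. Its empirical expectation is unchanged, and for $q\in\cQ$ the empirical GFT is unchanged while $u_B$ and $u_S$ can only fall. It thus suffices to optimize over grid values, in which all objectives and constraints are linear. Finally, $\Rb$ is found by trying the sample points as prices.

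\xhdr{Analysis.}
The first lemma bounds the estimation error, for bounded and unbounded supports alike. Put
\[
N=\int_0^\infty\Big(F(t)\sqrt{T(t)}+T(t)\sqrt{F(t)}\Big)\,dt.
\]

\begin{lemma}\label{lem:error}
With probability at least $1-\gamma$, the selected batch satisfies $d(\Db,D)\le36N/\sqrt n$.
\end{lemma}

The second lemma compares $N$ and $\SB$ with $R$. Call $H$ an \emph{effective range} of $D$ if
\[
H\ge\SB\qquad\text{and}\qquad\int_H^\infty\sqrt{T(t)}\,dt\le\SB/4,
\]
and write $\Lambda_H=1+\log(H/\SB)$. The effective range is only a device of the analysis.

\begin{lemma}\label{lem:range}
Every effective range $H$ satisfies $\SB\le48\Lambda_HR$, \ $\SB\le7\sqrt{HR}$, and $N\le12\sqrt{HR}$.
\end{lemma}

The third lemma says that an error which is small compared with $\alpha R$ is harmless.

\begin{lemma}\label{lem:margin}
Let the buyer be regular and $\alpha\in(0,1]$. If $d(\Db,D)\le\alpha R/16$ and $\rho$ lies between $\alpha R/4$ and $\alpha\Rb/4$, then $\widehat q$ is feasible under $D$ and $\GFT(\widehat q;D)\ge(1-\alpha)\SB$.
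\end{lemma}

By the first two lemmas, $d(\Db,D)\le432\sqrt{HR/n}$ with probability at least $1-\gamma$. This is at most $\alpha R/16$ when $n\ge CH/(R\alpha^2)$. Since $K\le8\log(2/\gamma)$, Lemma~\ref{lem:margin} proves our general upper bound.

\begin{theorem}\label{thm:upper}
Let the buyer be regular, let $H$ be an effective range, and let $\alpha\in(0,1]$. Run Algorithm~\ref{alg} with $\rho=\alpha\Rb/4$, or with any margin that always lies between this value and $\alpha R/4$. If
\[
m\ge C\,\frac{H}{R\,\alpha^2}\log\frac2\gamma,
\]
then with probability at least $1-\gamma$ the output is feasible and has GFT at least $(1-\alpha)\SB$.
\end{theorem}

\subsection{Lower Bound}\label{ssec:pair}

Fix a location $a\ge0$, a mass $p\in(0,1]$, and a tilt $\eta\in(0,2^{-11}]$. For $\theta\in\{0,\eta\}$, define $D^\theta$ as follows. The seller is uniform on $[a,a+1]$, and so is regular and MHR. On this interval, called the \emph{block}, the buyer has density and tail
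\begin{equation}\label{eq:block}
f_B(a+z)=p\,\big(1+\theta(2z-1)\big),\qquad T(a+z)=p\,(1-z)(1+\theta z),\qquad0\le z\le1.
\end{equation}
The remaining mass $1-p$ lies below $a$. Its density is the same for both values of $\theta$, and is otherwise arbitrary within the conventions of Section~\ref{sec:prelim}.

The density in \eqref{eq:block} is nondecreasing, so \emph{on the block the buyer's hazard rate is nondecreasing and at least $1-\theta\ge1/2$}. Also,
\begin{equation}\label{eq:size}
p/27\le\SB(D^\theta)\le p,
\end{equation}
by \eqref{eq:spread} with the prices $a+\frac13$ and $a+\frac23$, and because $\E(B-S)^+\le p$. The tilt makes the budget harder to balance, in the following sense.

\begin{lemma}\label{lem:sep}
Every mechanism $M$ that is feasible under $D^\eta$ has $\GFT(M;D^0)\le\SB(D^0)-p\eta/256$.
\end{lemma}

A successful learner must therefore tell the two instances apart, although each sample carries only $O(p\eta^2)$ information.

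\begin{theorem}\label{thm:lower}
Let $0<\alpha\le2^{-20}$ and $\eta=512\alpha$. Suppose that under each of $D^0$ and $D^\eta$, with probability at least $2/3$, a learner outputs a feasible mechanism with GFT at least $\SB-\alpha p$. Then $m\ge c/(p\alpha^2)$. By \eqref{eq:size}, the same holds for the target $(1-\alpha)\SB$.
\end{theorem}

\section{Additive and Multiplicative Approximation with Bounded Support}\label{sec:bounded}

\subsection{Upper Bound}

On $[0,h]^2$, the number $h$ is an effective range. The two guarantees come from the two comparisons between $\SB$ and $R$ in Lemma~\ref{lem:range}.

\begin{theorem}\label{thm:bounded-upper}
Let $D$ be supported in $[0,h]^2$ with a regular buyer. With probability at least $1-\gamma$, Algorithm~\ref{alg} returns a BIC, IIR, and ex-ante WBB mechanism whose GFT is at least
\begin{enumerate}
\item[(a)] $\SB-\eps$, if $0<\eps\le\SB$, $\rho=\frac{\eps}{28}\sqrt{\Rb/h}$, and $m\ge C\,\dfrac{h^2}{\eps^2}\log\dfrac2\gamma$;
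\item[(b)] $(1-\alpha)\SB$, if $0<\alpha\le1$, $\rho=\alpha\Rb/4$, and $m\ge C\,\dfrac{h\Lambda_h}{\SB\,\alpha^2}\log\dfrac2\gamma$.
\end{enumerate}
\end{theorem}

\subsection{Lower Bound}

For additive error, the block is the whole market. For multiplicative error, we put an equal-revenue distribution below it.

\begin{theorem}\label{thm:bounded-lower}
Let $h>0$. In each case below there are two instances supported in $[0,h]^2$, with both agents regular, such that any learner succeeding on both with probability at least $2/3$ obeys the stated bound.
\begin{enumerate}
\item[(a)] For the target $\SB-\eps$ with $0<\eps\le2^{-20}h$, the instances have $\SB\ge h/27$, and $m\ge c\,h^2/\eps^2$.
\item[(b)] For the target $(1-\alpha)\SB$ with $0<\alpha\le2^{-20}$, and for any $p\in(0,1]$, the instances have $\SB=\Theta(ph)$, and $m\ge c\,h/(\SB\,\alpha^2)$.
\end{enumerate}
\end{theorem}

\section{Multiplicative Approximation with an MHR Buyer}\label{sec:mhr}

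Write $\mu=\E[B+S]$, $\chi=\mu/\SB\ge1$, and $L=1+\log\chi$. An MHR buyer has an exponentially decaying tail, which gives an effective range of order $\mu L$. The learner is unchanged.

\begin{theorem}\label{thm:mhr-upper}
Let the buyer be MHR and $\alpha\in(0,1]$. With $\rho=\alpha\Rb/4$ and
\[
m\ge C\,\frac{\chi L^2}{\alpha^2}\log\frac2\gamma,
\]
Algorithm~\ref{alg} returns, with probability at least $1-\gamma$, a BIC, IIR, and ex-ante WBB mechanism with GFT at least $(1-\alpha)\SB$.
\end{theorem}

For the converse, we put an exponential distribution below the block.

\begin{theorem}\label{thm:mhr-lower}
For every $\chi_0\ge1$ and $0<\alpha\le2^{-20}$, there are two instances with $\chi=\Theta(\chi_0)$, with both agents MHR and regular, such that meeting the target $(1-\alpha)\SB$ on both with probability at least $2/3$ requires $m\ge c\,\chi/(L\alpha^2)$.
\end{theorem}

Thus the additive bound is tight at constant confidence, while gaps of $\Lambda_h$ and $L^3$ remain in the two multiplicative regimes.

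\appendix

\section{Proofs for Section~\ref{sec:prelim}}

\subsection{Proof of Lemma~\ref{lem:bench}}

\begin{proof}
Every $q$ in the supremum is feasible, so it suffices to improve an arbitrary feasible mechanism $M$ to a member of $\cQ$. Let $q_0$ be its allocation and $\sigma(s)=\E\,q_0(B,s)$. By Lemma~\ref{lem:env}, $\sigma$ is nonincreasing on the interior of the seller's support. Extend it by $1$ to the left and by $0$ to the right, and set
\[
q_1(b,s)=\one\{T(b)<\sigma(s)\},\qquad q=q_1\cdot\one\{b\ge s\}\in\cQ.
\]
Fix an interior $s$, and let $\psi(b)$ be either $b-s$ or $\phi_B(b)-\phi_S(s)$. In both cases $\psi$ is integrable, nondecreasing, and negative for $b<s$. We claim that
\[
\E[q(B,s)\psi(B)]\ \ge\ \E[q_1(B,s)\psi(B)]\ \ge\ \E[q_0(B,s)\psi(B)].
\]
The first inequality only removes negative terms. For the second, $T(B)$ is uniform on $[0,1]$, so $q_1(B,s)$ and $q_0(B,s)$ both have mean $\sigma(s)$. If $\sigma(s)\in\{0,1\}$, they agree almost surely. Otherwise choose $\tau$ with $T(\tau)=\sigma(s)$, and take expectations in $(q_1-q_0)(B,s)\,(\psi(B)-\psi(\tau))\ge0$.

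Integrating over $s$, we see that $q$ has at least the GFT and the expected virtual surplus of $q_0$. Since $q$ vanishes for $b<\underline b$ and for $s>\bar s$, it satisfies Lemma~\ref{lem:env} with equality. Hence $\Rev(q;D)\ge\Rev(M;D)\ge0$.
\end{proof}

\section{Proofs for Section~\ref{sec:core}}

\subsection{Proof of Lemma~\ref{lem:error}}

\begin{proof}
\emph{One marginal.}
The Dvoretzky--Kiefer--Wolfowitz inequality \citep{Massart} states that, for $k$ independent samples from any law on $\mathbb R$, the largest error in the empirical probability of a half-line exceeds $t$ with probability at most $2e^{-2kt^2}$. Integrating, this error has mean at most $2/\sqrt k$.

Let $\widehat\nu$ be the empirical law of $n$ samples from $\nu$, and let $J$ be a half-line. We claim that
\begin{equation}\label{eq:local}
\E\sup_{\text{half-lines }I\subseteq J}|\widehat\nu(I)-\nu(I)|\le3\sqrt{\nu(J)/n}.
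\end{equation}
We may assume $\nu(J)>0$. If $X$ samples fall in $J$, then
\[
\widehat\nu(I)-\nu(I)=\frac Xn\big(\widehat\nu(I\mid J)-\nu(I\mid J)\big)+\Big(\frac Xn-\nu(J)\Big)\nu(I\mid J),
\]
where the first term is $0$ if $X=0$. Given $X$, those samples are independent draws from $\nu(\cdot\mid J)$. So the left side of \eqref{eq:local} is at most $2\,\E\sqrt X/n+\sqrt{\operatorname{Var}X}/n$. Now \eqref{eq:local} follows from $\operatorname{Var}X\le\E X=n\nu(J)$.

\emph{One batch.}
Let $\Db_i=\widehat\nu_B\times\widehat\nu_S$, and let $\widehat F$ be the distribution function of $\widehat\nu_S$. Let $W_B(t)$ be the supremum in \eqref{eq:local} for the buyer with $J=[t,\infty)$, and let $W_S(t)$ be that for the seller with $J=(-\infty,t]$. Take $f\in\cF$ and write $f=\int_0^\infty\one\{f>v\}\,dv$. For fixed $s$, the set $\{b:f(b,s)>v\}$ is an upper interval contained in $[s+v,\infty)$. For fixed $b$, the set $\{s\ge0:f(b,s)>v\}$ is an initial interval of $[0,b-v]$, and is empty if $v\ge b$. Therefore
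\[
\Big|\int f(\cdot,s)\,d(\widehat\nu_B-D_B)\Big|\le\int_s^\infty W_B(t)\,dt,\qquad
\Big|\int f(b,\cdot)\,d(\widehat\nu_S-D_S)\Big|\le\int_0^bW_S(t)\,dt.
\]
Average the first bound over $s\sim\widehat\nu_S$ and the second over $b\sim D_B$. Since
$\Db_i-D=(\widehat\nu_B-D_B)\times\widehat\nu_S+D_B\times(\widehat\nu_S-D_S)$, we obtain
\[
d(\Db_i,D)\le Z_i:=\int_0^\infty\big(\widehat F(t)W_B(t)+T(t)W_S(t)\big)\,dt.
\]
As $\widehat F$ is independent of $W_B$ and has mean $F$, \eqref{eq:local} gives $\E Z_i\le3N/\sqrt n$.

\emph{The selected batch.}
Put $r=12N/\sqrt n$, and call batch $i$ good if $Z_i\le r$. The batches are independent, and each is good with probability at least $3/4$ by Markov's inequality. By Hoeffding's inequality, a majority are good except with probability $e^{-K/8}\le\gamma$. In that case every good batch has median distance at most $2r$, and hence so does $\Db$. Two majorities intersect, so $\Db$ is within $2r$ of a good batch and within $3r$ of $D$.
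\end{proof}

\subsection{Proof of Lemma~\ref{lem:range}}

\begin{proof}
Let $k=\lceil\log_2(4H/\SB)\rceil\le3\Lambda_H$, and recall that $\SB\le\int_0^\infty FT$. The points $t>H$ contribute at most $\SB/4$ to this integral. So do the points of $[0,H]$ where $\min\{F,T\}\le2^{-k}$. Label each remaining point by the pair $(i,j)\in\{1,\dots,k\}^2$ with
\[
2^{-i}<F(t)\le2^{1-i},\qquad2^{-j}<T(t)\le2^{1-j}.
\]
Both indices are monotone in $t$, so fewer than $2k$ labels occur, each on an interval $I$. Letting $x,y\in I$ approach the endpoints in \eqref{eq:R} gives $|I|\,2^{-i-j}\le R$, and so $\int_IFT\le4R$. Thus $\SB\le\SB/2+8kR$, which yields $\SB\le48\Lambda_HR$. Since $\Lambda_H\le H/\SB$, we also get $\SB^2\le48HR$, and hence $\SB\le7\sqrt{HR}$.

For the last bound, \eqref{eq:R} gives $T(t)\le R/\big(F(S)(t-S)\big)$ for $t>S$. As $F(S)$ is uniform on $[0,1]$,
\[
\int_0^HF\sqrt T=\E\int_0^H\one\{t>S\}\sqrt{T(t)}\,dt
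\le\E\sqrt{\frac R{F(S)}}\cdot\int_0^H\frac{dv}{\sqrt v}=4\sqrt{HR}.
\]
In the same way, $F(t)\le R/\big(T(B)(B-t)\big)$ for $t<B$ gives $\int_0^HT\sqrt F\le4\sqrt{HR}$. The remaining part of $N$ is at most $2\int_H^\infty\sqrt T\le\SB/2\le4\sqrt{HR}$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:margin}}

\begin{proof}
Write $\delta=d(\Db,D)$. We have $R>0$ because $\Pr[B>S]>0$. By \eqref{eq:spread}, $|\Rb-R|\le R/16$, so
\[
3\delta\le\tfrac{15}{64}\alpha R\le\rho\le\tfrac{17}{64}\alpha R<\tfrac13\alpha R.
\]
We can therefore fix a posted spread $P$ with $\Rev(P;D)\ge3\rho/\alpha$. Take any $q\in\cQ$ with $\Rev(q;D)\ge0$, and let $q'=(1-\frac{2\alpha}3)q+\frac{2\alpha}3P\in\cQ$. Then $\Rev(q';D)\ge2\rho$, so $\Rev(q';\Db)\ge\rho$ by \eqref{eq:transfer}. Hence $q'$ is a candidate in the empirical program. By \eqref{eq:transfer} again, the optimizer satisfies $\Rev(\widehat q;D)\ge\rho-3\delta\ge0$ and
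\[
\GFT(\widehat q;D)\ge\GFT(q';D)-2\delta\ge\big(1-\tfrac{2\alpha}3\big)\GFT(q;D)-2\delta.
\]
Take the supremum over $q$ using Lemma~\ref{lem:bench}, and note that $2\delta\le\alpha R/8\le\alpha\,\SB/3$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:sep}}

\begin{proof}
On the block, write $b=a+z$, $s=a+y$, and $w=z-y$. All integrals below are over $(z,y)\in[0,1]^2$ or a subset of it. Since $\phi_S(s)=a+2y$, equation \eqref{eq:block} gives, under $D^\theta$,
\[
f_B(b)\big(\phi_B(b)-\phi_S(s)\big)=p\,(2w-1+\theta\kappa),\qquad\kappa:=3z^2-2z-2y(2z-1).
\]
The function $\kappa$ is affine in $y$, and checking $y=0$ and $y=1$ shows $|\kappa|\le2$. On the triangle $A=\{w\ge1/4\}$, integrating first in $y$ and putting $t=z-1/4$,
\[
\int_A1=\frac9{32},\qquad\int_Aw=\frac9{64},\qquad
\int_A\kappa=\int_0^{3/4}\Big(t^3-\frac{5t}{16}\Big)dt=-\frac9{1024}.
\]
Under $D^0$, the rule $\one\{b\ge s+1/4\}\in\cQ$ satisfies Lemma~\ref{lem:env} with equality, so its revenue is $p\int_A(2w-1)=0$. Thus $\SB(D^0)\ge9p/64$.

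Now let $M$, with allocation $q$, be feasible under $D^\eta$. Buyers below the block have $\phi_B(b)-\phi_S(s)\le b-s\le0$. Discarding them gives $\GFT(M;D^0)\le p\int qw$ and, by Lemma~\ref{lem:env}, $\int q\,(2w-1+\eta\kappa)\ge0$. Adding half of the latter integral,
\[
\frac1p\GFT(M;D^0)\le\int q\,(u+v)\le\int(u+v)^+,\qquad u:=2w-\frac12,\quad v:=\frac{\eta\kappa}2.
\]
Since $|v|\le\eta$, we have $(u+v)^+\le(u+v)\one\{u\ge0\}+\eta\,\one\{|u|\le\eta\}$. The set $\{u\ge0\}$ is $A$, and the strip $\{|u|\le\eta\}$ has area at most $\eta$. Hence, for $\eta\le2^{-11}$,
\[
\frac1p\GFT(M;D^0)\le\frac9{64}-\frac{9\eta}{2048}+\eta^2\le\frac9{64}-\frac\eta{256}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

\begin{proof}
Consider the event that the output is feasible under $D^\eta$. It has probability at least $2/3$ when the samples come from $D^\eta$. It has probability at most $1/3$ when they come from $D^0$, since on this event the loss is at least $2\alpha p$ by Lemma~\ref{lem:sep}. The two sample laws thus have total variation distance at least $1/3$. On the other hand, $\log x\le x-1$ bounds relative entropy by the chi-square divergence, so
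\[
\KL(D^\eta\|D^0)\le p\eta^2\int_0^1(2z-1)^2\,dz=\frac{p\eta^2}3.
\]
Pinsker's inequality $\TV^2\le\KL/2$ and additivity over samples give $1/9\le mp\eta^2/6$.
\end{proof}

\section{Proofs for Section~\ref{sec:bounded}}

\subsection{Proof of Theorem~\ref{thm:bounded-upper}}

\begin{proof}
Apply Theorem~\ref{thm:upper} with $H=h$. For (a), put $\alpha=\eps/(7\sqrt{hR})$. Lemma~\ref{lem:range} gives $\alpha\,\SB\le\eps$, and in particular $\alpha\le1$. The margin equals $\frac\alpha4\sqrt{R\Rb}$, which lies between $\alpha R/4$ and $\alpha\Rb/4$. Moreover, $h/(R\alpha^2)=49h^2/\eps^2$. For (b), Lemma~\ref{lem:range} gives $h/R\le48h\Lambda_h/\SB$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bounded-lower}}

\begin{proof}
Rescaling all values preserves regularity and feasibility, so we may choose $h$ in each part.

For (a), take $h=1$, $a=0$, and $p=1$. The buyer has nondecreasing hazard rate and is therefore regular. Apply \eqref{eq:size} and Theorem~\ref{thm:lower} with $\alpha=\eps$.

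For (b), take $h=3$, $a=2$, and $T(b)=2p/b$ on $[2p,2]$. Then $\phi_B=0$ below the block. On the block the hazard rate is nondecreasing and at least $1/2$, so $\phi_B$ is nondecreasing and at least $b-2\ge0$. The buyer is thus regular. Apply \eqref{eq:size} and Theorem~\ref{thm:lower}.
\end{proof}

\section{Proofs for Section~\ref{sec:mhr}}

\subsection{Proof of Theorem~\ref{thm:mhr-upper}}

\begin{proof}
By the MHR property, $-\log T:[0,\infty)\to[0,\infty]$ is convex and vanishes at $0$. Markov's inequality gives $T(3\mu)\le1/3<1/e$, so convexity yields $T(t)\le e^{-t/(3\mu)}$ for $t\ge3\mu$. Take $H=6\mu\log(24\chi)\ge3\mu\ge\SB$. Then
\[
\int_H^\infty\sqrt T\le6\mu\,e^{-H/(6\mu)}=\SB/4,
\]
so $H$ is an effective range. Here $H/\SB=O(\chi L)$ and $\Lambda_H=O(L)$, so Lemma~\ref{lem:range} gives $H/R=O(\chi L^2)$. Apply Theorem~\ref{thm:upper}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mhr-lower}}

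\begin{proof}
In the pair of Section~\ref{ssec:pair}, take $p=e^{-a/2}$ and $T(b)=e^{-b/2}$ on $[0,a]$, where $a\ge0$ solves $(1+a)e^{a/2}=\chi_0$. The buyer's hazard rate is $1/2$ below the block, and is nondecreasing and at least $1/2$ on it. So the buyer is MHR. From $a+\frac12\le\mu\le2a+2$ and \eqref{eq:size}, we get $\chi=\Theta((1+a)/p)=\Theta(\chi_0)$ and $L=\Theta(1+a)$. Hence $1/p=\Theta(\chi/L)$, and Theorem~\ref{thm:lower} completes the proof.
\end{proof}

\end{document}
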